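\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\nx}{\operatorname{next}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ctx}{\mathit{ctx}}
\newcommand{\ZZT}{\textsf{ZZT}}
\newcommand{\CPM}{\textsc{CPM}}

\title{The Track Index: Optimal-Time Contextual Queries\\ in $\cO(r\log(n/r))$ Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A contextual query asks for the distinct ways in which a pattern is flanked in a text of length $n$. Such queries are meant for repetitive texts, so the index should be compressed. Known indexes of $\cO(r\log(n/r))$ words, where $r$ is the number of runs in the Burrows--Wheeler transform, spend polylogarithmic time per context. Known optimal-time indexes store a suffix tree, a ZigZag Trie, or the symmetric compact directed acyclic word graph (SCDAWG). Each of these can have size $\Theta(n)$ even when $r=\cO(1)$.

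We show that the SCDAWG can be represented in $\cO(r\log(n/r))$ words so that its edges are traversed in \emph{constant} worst-case time each. The bound also holds with $r$ replaced by the size $\chi\le 2r$ of a smallest suffixient set, and the space is never asymptotically larger than that of the explicit graph. In this space we obtain: (I) an index that reports the $\ctx$ distinct contexts of a length-$m$ pattern in the \emph{optimal} $\cO(m+\ctx)$ time, for left and right context lengths chosen freely at query time; and (II) representations of the ZigZag Trie and of the suffix tree with constant-time top-down navigation.
\end{abstract}

\section{Introduction}

Many large string collections, such as the genomes of one species or the versions of a document, consist of near-copies. Most occurrences of a pattern $P$ in such a text $T$ have identical surroundings, and listing all of them is wasteful. Navarro~\cite{Nav} therefore proposed to report one occurrence for each distinct \emph{context}, that is, for each pair $(L,R)$ of length-$q$ strings such that $LPR$ occurs in $T$. Li et al.~\cite{ZZT} recently arranged all contexts of all patterns in one tree, the ZigZag Trie (\ZZT), whose size is linear in $n=|T|$.

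Linear space is too much for the collections that motivate the problem. The main question has thus been how small an optimal-time index can be; see Table~\ref{tab}. Navarro~\cite{Nav} and Abedin et al.~\cite{Abe} bound the space in terms of the number $r$ of runs in the Burrows--Wheeler transform (BWT), but pay logarithmic factors for every context. Navarro and Olivares~\cite{NO} reach optimal time by storing the SCDAWG~\cite{Blu}. Its size $\bar e$ can be exponentially larger than $r\log(n/r)$: for $T=\mathtt{a}^n$ the two are $\Theta(n)$ and $\Theta(\log n)$. We obtain optimal time within the smaller of the two bounds.

\begin{table}[ht]
\centering
\caption{Reporting the $\ctx$ contexts of a length-$m$ pattern. Here $\bar r$ is the total number of BWT runs of $T$ and of its reverse, and $\chi\le 2r$. Factors such as $\log(n/r)$ are read as at least $1$.}\label{tab}
\begin{tabular}{lll}
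\toprule
\textbf{Index} & \textbf{Words} & \textbf{Query time}\\
\midrule
Navarro~\cite{Nav} & $\cO(n)$ & $\cO(m+\ctx)$\\
Navarro~\cite{Nav} & $\cO(\bar r\log(n/\bar r))$ & $\cO(m+\ctx\log n)$\\
Abedin et al.~\cite{Abe} & $\cO(r\log(n/r))$ & $\cO(m+\ctx\log q\log(n/r))$\\
Navarro and Olivares~\cite{NO} & $\cO(\bar e)$ & $\cO(m+\ctx)$\\
\textbf{This paper} & $\cO(\min\{\bar e,\ \chi\log(n/\chi)\})$ & $\cO(m+\ctx)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The Track Index}

The nodes of the SCDAWG are the maximal repeats of $T$. An edge extends a repeat by one letter on the left or on the right, and then by all letters that are forced. The \emph{track index} simulates this graph without storing its nodes.

\begin{example}\label{ex:grid}
Let $B$ consist of $k$ distinct letters. Let $T$ consist of $B$ and $k$ further copies of it, each followed by its own separator, where copy $j$ has a fresh letter in place of $B[j]$. Then $n=(k+1)^2$. Every $B[i..j]$ with $1<i\le j<k$ is a maximal repeat, because copies $i-1$ and $j+1$ disagree with $B$ just outside it. Hence $\bar e=\Theta(n)$. These nodes form a grid, however: row $j$ accounts for the branching to the right and column $i$ for the branching to the left. Here $\chi=\cO(k)$, and the track index has $\cO(\sqrt n\log n)$ words.
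\end{example}

\begin{tcolorbox}[colback=gray!10,colframe=gray!50,title=Why is the track index small?]
Every text has such a grid structure once its substrings are grouped by the logarithm of their frequency. We define rows and columns, called \emph{tracks}, and show that there are only $\cO(\chi\log(n/\chi))$ of them. Each maximal repeat is a crossing of two tracks. An edge that stays in its frequency group runs along one track to a later crossing. The other edges form $\cO(\chi\log(n/\chi))$ \emph{bundles}, each with a single target. So it suffices to store tracks and bundles.
\end{tcolorbox}

\subsection{Contextual Queries}

As in~\cite{Nav,NO}, we regard $T$ as padded on both sides with a letter $\$$ that does not occur in it, so every occurrence has a context. As in~\cite{CPC}, the two context lengths are independent.

\begin{problem}[Contextual Pattern Matching, \CPM]
Preprocess a text $T$ of length $n$. A query consists of a pattern $P$ of length $m\ge1$, not containing $\$$, and integers $q_L,q_R\ge0$. For each of the $\ctx$ distinct strings $LPR$ in the padded text with $|L|=q_L$ and $|R|=q_R$, report the position of one occurrence and the number of occurrences.
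\end{problem}

The definition in~\cite{ZZT} omits the at most $q_L+q_R$ contexts that overlap the padding. These can be recognized from the reported positions.

\subsection{Contributions}

Let $s=\min\{\bar e,\chi\log(n/\chi)\}$, so that $s=\cO(r\log(n/r))$.

\begin{enumerate}
\item We represent the SCDAWG in $\cO(s)$ words with constant time per edge (Theorem~\ref{thm:graph}). Every node reached comes with its length, its frequency, and an occurrence. The structure is built in $\cO(n\log n)$ time.
\item We solve \CPM{} in $\cO(m+\ctx)$ worst-case time and $\cO(s)$ words, over any integer alphabet (Theorem~\ref{thm:cpm}). This matches or improves every row of Table~\ref{tab} in time and space simultaneously.
\item We represent $\ZZT(T)$ in $\cO(s)$ words with constant-time top-down navigation. We do the same for the suffix tree, including its suffix links (Theorem~\ref{thm:trees}).
\end{enumerate}

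Since $r=\cO(z\log^2n)$~\cite{KK}, where $z$ is the number of LZ77 phrases, all these structures are within a polylogarithmic factor of the LZ77 size.

\subsection{Organization}

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:track} presents the track index. Sections~\ref{sec:cpm} and~\ref{sec:trees} apply it to \CPM{} and to the two trees. Section~\ref{sec:rel} reviews related work and Section~\ref{sec:con} lists open problems.

\section{Preliminaries}\label{sec:pre}

We use the word RAM with words of $w=\Omega(\log n)$ bits and an integer alphabet of size polynomial in $n$. Logarithms are binary, and all query times are worst-case.

\paragraph{Strings.} Let $N=n+1$. Let $S$ be the two-way infinite repetition of $T\$$, indexed so that $S[1..n]=T$. A \emph{factor} is a finite substring of $S$. Its occurrences are taken modulo $N$, and its \emph{frequency} $f(W)$ is their number. Thus $f(\varepsilon)=N$ and $f(W)=\sum_a f(aW)=\sum_c f(Wc)$. A factor containing $\$$ has frequency $1$.

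A factor $W$ is \emph{right-special} if $Wc$ is a factor for at least two letters $c$; \emph{left-special} is defined symmetrically. Suffixes of right-special strings are right-special, and prefixes of left-special strings are left-special. The right-special strings are the internal nodes of the suffix tree of $T\$$. They also form the \emph{suffix-link tree}, in which $W$ is the parent of $aW$. A \emph{maximal repeat} is a string that is special on both sides. The empty string is one.

If a factor $W$ is not left-special, then all its occurrences are preceded by one letter $a$. So $aW$ has the same end positions as $W$, and it is right-special exactly when $W$ is. The symmetric statement holds on the right. For $f(W)\ge2$, applying these forced extensions as long as possible yields a maximal repeat $\cl(W)=\alpha W\beta$, the \emph{closure} of $W$. It is the longest string that surrounds every occurrence of $W$.

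\paragraph{The SCDAWG.} The nodes of the SCDAWG are the maximal repeats. A node $V$ has a \emph{right edge} $(V,c)$ for each factor $Vc$.
\begin{itemize}
\item If $f(Vc)\ge2$, the \emph{target} of the edge is $\cl(Vc)=\alpha Vc\beta$ and its \emph{advance} is $|c\beta|$. The advance and the lengths of the two nodes determine $|\alpha|$.
\item If $f(Vc)=1$, the edge is \emph{terminal}. In the usual definition it leads to a sink.
\end{itemize}
Left edges are symmetric, and $\bar e$ is the total number of edges. Every node has at least two edges on each side.

\paragraph{Branches and the Measure $\chi$.} A \emph{branch} is a factor $Wc$ with $W$ right-special. A branch is \emph{supermaximal} if it is not a proper suffix of another branch. The number $\chi$ of supermaximal branches equals the size of a smallest suffixient set of $T\$$~\cite{Dep,FNRU}. They end at distinct positions, so $\chi\le N$.

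\begin{fact}[\cite{FNRU}]\label{fact:chi}
We have $\chi\le2r$, and reversing $T$ changes $\chi$ by a factor of at most $2$.
\end{fact}

From now on, $\lambda=\lceil\log(2N/\chi)\rceil$ and $s=\min\{\bar e,\chi\lambda\}$. The function $x\log(2N/x)$ is increasing on $[1,N]$ up to a constant factor. Hence Fact~\ref{fact:chi} gives $s=\cO(r\log(n/r))$, and the same bound with the runs of the reversed text.

\paragraph{Tools.} We use three standard linear-space structures with $\cO(1)$ query time: perfect hash tables~\cite{FKS}, range minimum queries~\cite{BF}, and fusion trees for predecessor search among $w^{\cO(1)}$ keys~\cite{FW}.

\section{The Track Index}\label{sec:track}

We describe the part of the index that handles right edges. The index also contains the mirror image of this part, and every lemma below has a mirror version. By Fact~\ref{fact:chi}, the same asymptotic bounds hold on both sides.

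\subsection{Definitions}

\paragraph{Levels.} The \emph{level} of a factor is $\lev(W)=\lfloor\log f(W)\rfloor$. Levels cannot increase under extension. So if $X$ is a substring of $Y$, $Y$ is a substring of $Z$, and $\lev(X)=\lev(Z)$, then $Y$ has that level too. We use this repeatedly.

An extension $Wc$ or $aW$ of $W$ is \emph{heavy} if it has the level of $W$, and \emph{light} otherwise. A factor has at most one heavy extension on each side, since two would have total frequency at least $2^{\lev(W)+1}>f(W)$. A branch $Wc$, or an edge $(W,c)$, is heavy or light according to the extension of $W$ by $c$.

A set of strings is \emph{suffix-free} if no member is a proper suffix of another; \emph{prefix-free} is analogous.

\begin{lemma}\label{lem:count}
A suffix-free set of branches, or of right-special strings, has at most $\chi$ members. A suffix-free or prefix-free set of factors of level $k$ has at most $N/2^k$ members. Moreover, $\sum_{k\ge\lambda}N/2^k\le\chi$, and so $\sum_{k\ge0}\min\{\chi,N/2^k\}=\cO(\chi\lambda)$.
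\end{lemma}
\begin{proof}
Every branch is a suffix of a supermaximal one, and two members of a suffix-free set cannot be suffixes of the same string. A suffix-free set of right-special strings becomes a suffix-free set of branches when each member is extended by one letter on the right. Members of a suffix-free set have disjoint sets of end positions, members of a prefix-free set have disjoint sets of start positions, and at level $k$ each such set has size at least $2^k$. Finally, $2^\lambda\ge2N/\chi$.
\end{proof}

\paragraph{Tracks.} Let $W$ be right-special. If its heavy left extension $aW$ exists and is right-special, we call $aW$ the \emph{successor} of $W$. A \emph{right track} is a maximal sequence of right-special strings, each the successor of the previous one. The right tracks partition the right-special strings. All members of a track have the same level, and each is identified by its length.

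\emph{Left tracks} are the mirror image: they consist of left-special strings and grow by heavy right extensions. A maximal repeat lies on one track of each kind.

\begin{lemma}\label{lem:tracks}
The last member of a right track is a maximal repeat. The first members of the right tracks of one level form a suffix-free set. There are $\cO(s)$ right tracks.
\end{lemma}
\begin{proof}
A right-special string that is not left-special has its forced left extension as a successor, so it is not last. This proves the first claim, and shows that there are at most $\bar e$ tracks.

Suppose that $W$ is a proper suffix of $W'$ and that both are right-special of level $k$. Then the longest proper suffix of $W'$ is also right-special of level $k$, so $W'$ is not first on its track. This proves the second claim. Lemma~\ref{lem:count} now gives the bound $\cO(\chi\lambda)$.
\end{proof}

\paragraph{Heavy Branches.} Let $W$ be right-special with a heavy branch $Wh$. Since $\lev(W)\ge1$, we have $f(Wh)\ge2$. Let $\nx(W)$ be the shortest right-special string with prefix $Wh$. It is obtained from $Wh$ by forced extensions, so $f(\nx(W))=f(Wh)$. If $W$ has no heavy branch, $\nx(W)$ is undefined.

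The map $\nx$ preserves levels. It is injective, because $W$ is the longest right-special proper prefix of $\nx(W)$. The next lemma says that it moves consecutive members of a track in parallel, except where a track ends.

\begin{lemma}\label{lem:par}
Let $aW$ be the successor of $W$.
\begin{enumerate}
\item[(1)] If $\nx(W)$ is undefined, then so is $\nx(aW)$.
\item[(2)] If $U=\nx(W)$ is defined and is not last on its right track, then $\nx(aW)=aU$, and $aU$ is the successor of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=\lev(W)=\lev(aW)$. If a branch $aWh$ has level $k$, then so does $Wh$. This proves (1).

For (2), let $Wh$ be the heavy branch of $W$ and let $bU$ be the successor of $U$. As $W$ and $bU$ have level $k$, so does $bW$. The heavy left extension of $W$ is unique, so $b=a$. Thus $aU$ is right-special, has level $k$, and has prefix $aWh$. It follows that $aWh$ is heavy and that $\nx(aW)$ is a prefix of $aU$. Deleting the first letter of $\nx(aW)$ leaves a right-special string with prefix $Wh$, whose length is at least $|U|$. Hence $\nx(aW)=aU$.
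\end{proof}

\paragraph{Light Branches.} Link two light branches $Wc$ and $aWc$ whenever they have the same frequency. A branch is linked to at most one longer and at most one shorter branch. A \emph{bundle} is a maximal chain of linked branches, possibly of length one.

We write a bundle as $(c,Y,x)$, where $Yc$ is its longest member and $x+1$ is the length of its shortest member. Then $Wc$ is a member if and only if $W$ is a suffix of $Y$ and $|W|\ge x$. All members have the same end positions. So all edges $(V,c)$ with $Vc$ in the bundle have the same target and advance, or they are all terminal with $c$ at the same position.

\begin{lemma}\label{lem:bundles}
In every bundle $(c,Y,x)$, the string $Y$ is a maximal repeat. There are $\cO(s)$ bundles.
\end{lemma}
\begin{proof}
If $Y$ had a forced left extension $aY$, then $aYc$ would be a light branch linked to $Yc$, which is impossible. So $Y$ is a maximal repeat. Distinct bundles therefore give distinct edges $(Y,c)$, and there are at most $\bar e$ bundles.

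For the bound $\cO(\chi\lambda)$ we count shortest members. At most $\chi$ of them are single letters, by Lemma~\ref{lem:count}. Any other one has the form $aWc$, with $aW$ right-special and $\lev(aWc)<\lev(aW)$. There are two cases.

\emph{Case 1: $\lev(aWc)<\lev(Wc)$.} Every proper suffix of $aWc$ has a higher level than $aWc$. So the members of this type of any one level form a suffix-free set. By Lemma~\ref{lem:count}, there are $\cO(\chi\lambda)$ in total.

\emph{Case 2: $\lev(aWc)=\lev(Wc)$.} Then $\lev(Wc)<\lev(aW)\le\lev(W)$, so $Wc$ is a light branch. It is not linked to $aWc$, so $f(aWc)<f(Wc)$ and $Wc$ is left-special. Being a light extension of $W$, it is the first member of its left track. It also determines $aWc$, which is its heavy left extension. Hence the number of members of this type is at most the number of left tracks, which is $\cO(s)$.
\end{proof}

\begin{lemma}\label{lem:short}
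Let $Wc$ belong to the bundle $(c,Y,x)$. If $(c,Y',x')$ is another bundle and $W$ is a suffix of $Y'$, then $Y$ is a proper suffix of $Y'$.
\end{lemma}
\begin{proof}
The factor $Y'c$ ends with $Wc$, and every occurrence of $Wc$ extends to one of $Yc$. So one of $Y,Y'$ is a suffix of the other. If $Y'$ were a suffix of $Y$, then $Y'c$ would belong to both bundles.
\end{proof}

\begin{example}
For $T=\mathtt{banana}$, the right tracks are $(\varepsilon)$ and $(\mathtt{a},\mathtt{na},\mathtt{ana})$. The only heavy branch is $\mathtt{an}$, and $\nx(\mathtt{a})=\mathtt{ana}$. The bundles are $\{\$,\mathtt{a}\$,\mathtt{na}\$,\mathtt{ana}\$\}$, $\{\mathtt{nan},\mathtt{anan}\}$, $\{\mathtt{a}\}$, $\{\mathtt{b}\}$, and $\{\mathtt{n}\}$.
\end{example}

\subsection{Construction}

\paragraph{Pieces.} We mark some right-special strings as \emph{cuts} and split every right track after each of its cuts. The resulting parts are the \emph{right pieces}. Initially, $W$ is a cut if at least one of the following holds:
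\begin{enumerate}
\item[(a)] $W$ is last on its track;
\item[(b)] $\nx(W)$ is defined and is last on its track;
\item[(c)] $W=Y$ for some bundle $(c,Y,x)$;
\item[(d)] $W$ has at least two right-special left extensions.
\end{enumerate}
Types (a), (b), and (d) each contribute at most one cut per track. For (b) this is because $\nx$ is injective. For (d) it is because one of the extensions is light, and hence first on its track. By Lemmas~\ref{lem:tracks} and~\ref{lem:bundles}, there are $\cO(s)$ initial cuts. All of them are left-special; for (b), note that $W$ is a prefix of a maximal repeat.

We add further cuts by the balancing method of Nishimoto and Tabei~\cite{NT}. The \emph{load} of a piece is the number of its members $W$, other than the last, for which $\nx(W)$ is a cut. While some piece has load at least $3$, we make the second such member a cut.

\begin{lemma}\label{lem:bal}
The process ends with $\cO(s)$ cuts, all of them left-special.
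\end{lemma}
\begin{proof}
A new cut $W$ is a prefix of the existing cut $\nx(W)$, so it is left-special by induction.

Let $\Phi$ be the sum of $\max\{0,\text{load}-1\}$ over all pieces. As $\nx$ is injective, $\Phi$ is initially at most the number of cuts. Splitting a piece of load $j\ge3$ leaves pieces of loads $1$ and $j-2$, which lowers $\Phi$ by $2$. The new cut has at most one preimage under $\nx$, which raises $\Phi$ by at most $1$. Thus each step lowers $\Phi$, and the number of cuts at most doubles.
\end{proof}

That all cuts are left-special has the following consequence, which lets us keep track of both sides at once.

\begin{lemma}\label{lem:stay}
If $W$ is right-special, then $W$ and $\cl(W)$ lie in the same right piece.
\end{lemma}
\begin{proof}
If $W$ is left-special, then $\cl(W)=W$. Otherwise $W$ is not a cut. Its forced left extension is then its successor, lies in the same piece, and has the same closure. Repeat the argument.
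\end{proof}

Order the bundles by the preorder rank of $Y$ in the suffix-link tree. For a right-special $W$, the bundles $(c,Y,x)$ in which $Y$ has suffix $W$ form an interval $I(W)$ of this order.

\begin{lemma}\label{lem:unif}
Within a right piece, $I(W)$ is constant, and $\nx$ is defined either on all members or on none. If it is defined, then the heavy letter $h$ and the quantities
\[
d=|\nx(W)|-|W|\qquad\text{and}\qquad \Delta=f(W)-f(\nx(W))
\]
are constant, and the images under $\nx$ lie in at most three consecutive pieces of one track.
\end{lemma}
\begin{proof}
Let $W$ and $aW$ be consecutive members of the piece, so that $W$ is not a cut. By (d), $aW$ is the only right-special left extension of $W$. By (c), $W$ differs from every $Y$. Hence $I(W)=I(aW)$.

By (b) and Lemma~\ref{lem:par}, $\nx$ is defined on both strings or on neither. In the first case $\nx(aW)=a\nx(W)$ is the successor of $\nx(W)$. So $h$ and $d$ agree, and the images of the piece are consecutive on one track. As the load is at most $2$, they meet at most three pieces.

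Finally, let $Wc$ be a branch with $c\ne h$. It is light, and by (c) it is not the longest member of its bundle. By (d) the next member is $aWc$, so $f(aWc)=f(Wc)$. If $Wc$ is not a factor, both frequencies are $0$. Summing over $c\ne h$ gives $f(W)-f(Wh)=f(aW)-f(aWh)$, so $\Delta$ agrees as well.
\end{proof}

\paragraph{Stored Data.} The \emph{handle} of a node $V$ consists of $|V|$, $f(V)$, and pointers to the right piece and the left piece containing $V$. The \emph{result} of an edge consists of its letter, its advance, and the handle of its target. For a terminal edge, it consists of the letter and its position in $S$. We store the handle of $\varepsilon$, the following data, and their mirror image.
\begin{itemize}
\item For each right piece: its track, the next piece on that track, the length of its last member, the end position of one occurrence of that member, and the interval $I$. If $\nx$ is defined on it, we also store $h$, $d$, $\Delta$, and the piece containing the image of its first member.
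\item For each bundle $(c,Y,x)$: the value $x$ and the result of the edge $(Y,c)$. We build a range minimum structure over the values $x$.
\item For each \emph{left} track: the result of the heavy \emph{right} edge of its last member, if that edge exists.
\end{itemize}
This is $\cO(s)$ words in total.

To compute these data, build the suffix trees of $T$ and of its reverse, with suffix links and leaf counts, and the explicit SCDAWG~\cite{Blu}. The special strings and the branches are the $\cO(n)$ internal nodes and edges of these trees. Levels, tracks, bundles, $\nx$, and the initial cuts are read off in $\cO(\log n)$ time per node or edge. For balancing, keep the cuts and their preimages under $\nx$ in search trees ordered by track and length. A step affects the loads of at most three pieces and takes $\cO(\log n)$ time. The whole construction takes $\cO(n\log n)$ time and $\cO(n)$ space.

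\subsection{Querying}

We are given the handle of a node $V$. Since $V$ is a suffix of the last member of its right piece, the stored end position gives an occurrence of $V$.

\paragraph{Light Edges.} The light right edges of $V$ correspond to the bundles in $I(V)$ with $x\le|V|$, and their results are stored. We list them as in~\cite{Mut}, keeping a stack of subintervals of $I(V)$ whose minimum is at most $|V|$. We pop an interval, report the bundle attaining its minimum, and push whichever of the two remaining parts still qualify. This takes $\cO(1)$ time per edge.

\paragraph{The Heavy Edge.} The right piece of $V$ tells whether a heavy edge $(V,h)$ exists. Suppose it does. If $V$ is last on its left track, the result is stored.

Otherwise $V$ has a successor on its left track. This successor is a heavy right extension of $V$, so it equals $Vh$. Thus $Vh$ is left-special, and the target is $U=\cl(Vh)=\nx(V)$. The advance is $d$, and we obtain the handle of $U$ as follows.
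\begin{itemize}
\item By Lemma~\ref{lem:unif}, $|U|=|V|+d$ and $f(U)=f(V)-\Delta$.
\item By the same lemma, the right piece of $U$ is the stored piece or one of the two after it. We select it by comparing lengths.
\item The string $Vh$ lies in the left piece of $V$, or in the next left piece if $V$ is last in its own. By the mirror version of Lemma~\ref{lem:stay}, $U=\cl(Vh)$ lies in the same left piece as $Vh$.
\end{itemize}
All of this takes $\cO(1)$ time.

\paragraph{Main Result.} We have proved the following.

\begin{theorem}\label{thm:graph}
The SCDAWG of a text of length $n$ can be represented in $\cO(\min\{\bar e,\chi\log(n/\chi)\})$ words, and hence in $\cO(r\log(n/r))$ words, with handles of $\cO(1)$ words. Given the handle of a node, we obtain its length, its frequency, and one occurrence in $\cO(1)$ time, and we can list the results of its left or right edges with $\cO(1)$ delay. The representation can be built in $\cO(n\log n)$ time and $\cO(n)$ space.
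\end{theorem}

A light edge can also be selected by its letter $c$. By Lemma~\ref{lem:short}, the only candidate is the first bundle with letter $c$ in $I(V)$. One rank query on the sequence of bundle letters finds it. In linear space this takes $\cO(\log(2+\log_w\sigma))$ time for $\sigma$ distinct letters~\cite{BN}, which is constant for polylogarithmic alphabets. The next section avoids this cost when searching for a pattern.

\section{Indexes for \CPM}\label{sec:cpm}

\subsection{Baseline Index for \CPM}

The baseline is the index of Navarro and Olivares~\cite{NO}, which stores the SCDAWG explicitly. We recall their query algorithm, with two context lengths, because we will run it on the track index.

We may take contexts in $S$ rather than in the padded text. Indeed, under either convention, two distinct occurrences of $P$ have the same context exactly when both contexts lie inside $T$ and are equal.

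\paragraph{Querying.} If $f(P)\le1$, there is at most one occurrence to report. Otherwise, a \emph{state} $(V,x,y)$ consists of a node $V=\alpha P\beta$ with $|\alpha|=x$ and $|\beta|=y$. It stands for the $f(V)$ occurrences of $P$ surrounded by $\alpha$ and $\beta$. We start from $\cl(P)$, which stands for all occurrences, and proceed recursively.
\begin{itemize}
\item If $x\ge q_L$ and $y\ge q_R$, all these occurrences have the same context. We report one of them, together with $f(V)$.
\item Otherwise we list the right edges of $V$ if $y<q_R$, and its left edges if $y\ge q_R$. For a terminal edge we report its single occurrence. For any other edge we recurse on the target, increasing $x$ and $y$ by the numbers of letters gained on the two sides.
\end{itemize}

\paragraph{Complexity.} The listed edges partition the occurrences of the state according to a letter that lies inside the context. Hence the leaves of the recursion correspond one-to-one to the contexts. Every internal node of the recursion has at least two children, so there are fewer than $2\ctx$ nodes. The index has $\Theta(\bar e)$ words.

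\subsection{Our Index for \CPM}

By Theorem~\ref{thm:graph}, the recursion above takes $\cO(\ctx)$ time on the track index. It remains to find its initial state in $\cO(m)$ time. This requires selecting edges by letter over a large alphabet, and deciding whether $P$ occurs at all.

\paragraph{Construction.} Call a light branch $Wc$ \emph{steep} if $\lev(W)\ge\lambda>\lev(Wc)$. We add two structures to the track index.

First, take a right track $X$ and a bundle that contains a non-steep branch $Wc$ with $W\in X$. The lengths of all $W\in X$ with $Wc$ in this bundle form an interval. We store this interval and a pointer to the bundle in a list $\mathcal L(X,c)$. The intervals of one list are disjoint, and we keep them sorted. A hash table maps $(X,c)$ to its list. For each list, a fusion tree holds those left endpoints that are at most $\log^2N$.

Second, we store the compacted trie of the reversals of the strings $Yc$, over all bundles $(c,Y,x)$. Each trie node keeps its string depth, a hash table of the first letters of its outgoing edges, and a bundle with shortest $Y$ in its subtree. Edge labels are not stored, so the trie has $\cO(s)$ words.

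\begin{lemma}\label{lem:lists}
The lists have $\cO(s)$ entries in total.
\end{lemma}
\begin{proof}
Consider an entry of $\mathcal L(X,c)$ for the bundle $(c,Y,x)$. The longest string $W$ in its interval is $Y$ or the last member of $X$, so it is a maximal repeat. Distinct entries thus give distinct edges $(W,c)$, and there are at most $\bar e$ entries.

For the bound $\cO(\chi\lambda)$, charge each entry to the branch $Wc$, where $W$ is now the shortest string in its interval. No branch is charged twice.

Suppose first that $X$ has level at least $\lambda$. Then $Wc$ is a light branch of level at least $\lambda$. The light branches of one level are prefix-free, because all proper prefixes of a light branch have higher levels. By Lemma~\ref{lem:count}, at most $\sum_{k\ge\lambda}N/2^k\le\chi$ entries are of this kind.

Suppose now that $X$ has level $k<\lambda$. Then $Wc$ is the shortest member of its bundle, or $W$ is first on $X$. The former accounts for $\cO(s)$ entries, by Lemma~\ref{lem:bundles}. In the latter case, the charged branches for a fixed $k$ are suffix-free, by Lemma~\ref{lem:tracks}. So there are at most $\chi$ for each of the $\lambda$ values of $k$.
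\end{proof}

\paragraph{Querying.} We first assume that $P$ occurs.

\begin{lemma}\label{lem:search}
If $P$ occurs in $T$, then in $\cO(m)$ time we find its position if $f(P)=1$, and the initial state for $\cl(P)$ otherwise.
\end{lemma}
\begin{proof}
We maintain the handle of a node $V$ and an integer $i$, starting from $V=\varepsilon$ and $i=0$. While $i<m$, the invariant is that $W=P[1..i]$ is right-special and $V=\cl(W)$.

In one step we follow the edge $(V,c)$ with $c=P[i+1]$. If it is terminal, it gives the position of $P$. Otherwise we move to its target and add its advance to $i$. The skipped letters are forced, so they agree with $P$, and the invariant is kept. Once $i\ge m$, we have $V=\cl(P)$, and the state is $(V,|V|-i,i-m)$.

There are at most $m$ steps, and a heavy step takes $\cO(1)$ time. Consider a light step. The strings $W$ and $V$ have the same end positions, so they lie on the same right track $X$, and $Wc$ and $Vc$ lie in the same bundle. We search $\mathcal L(X,c)$ for an interval containing $i$, which succeeds unless $Wc$ is steep.

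If $i\le\log^2N$, the fusion tree performs this search in $\cO(1)$ time. Otherwise we use binary search. Every light step lowers the level, so there are at most $\log N$ light steps, and the binary searches take $\cO(\log^2N)$ time in total. They are needed only when $m>\log^2N$, so this is $\cO(m)$.

If $Wc$ is steep, we descend the trie with the reversal of $Wc$, comparing only the first letter of each edge, until the string depth is at least $i+1$. Since $Wc$ is a suffix of some stored $Yc$, the subtree reached contains exactly the bundles $(c,Y',x')$ in which $Y'$ has suffix $W$. By Lemma~\ref{lem:short}, the one with shortest $Y'$ contains $Wc$. The descent takes $\cO(m)$ time. It happens at most once, because afterwards the level stays below $\lambda$.
\end{proof}

To decide whether $P$ occurs we use two known results. A \emph{string attractor} is a set of positions such that every nonempty substring has an occurrence containing one of them.

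\begin{fact}[\cite{BC17}]\label{fact:bc}
There is a structure of $\cO(\bar e)$ words that counts the occurrences of a length-$m$ pattern in $\cO(m)$ time.
\end{fact}

\begin{fact}[\cite{KP}]\label{fact:kp}
For a string of length $N$ with an attractor of size $\gamma$, there is a structure of $\cO(\gamma\log(2N/\gamma))$ words that extracts any length-$m$ substring in $\cO(m+\log(2N/\gamma))$ time.
\end{fact}

\begin{lemma}\label{lem:member}
With $\cO(s)$ further words, we can decide in $\cO(m)$ time whether $P$ occurs in $T$.
\end{lemma}
\begin{proof}
If $\bar e\le\chi\lambda$, use Fact~\ref{fact:bc}. Otherwise $s=\chi\lambda$. Let $\Gamma$ contain the end position of one occurrence of each supermaximal branch. As observed in~\cite{Dep}, $\Gamma$ is an attractor. Indeed, given a nonempty factor $U$, let $W$ be its longest right-special proper prefix and let $c$ be the next letter of $U$. The branch $Wc$ has an occurrence ending in $\Gamma$, and every occurrence of $Wc$ extends to one of $U$.

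For patterns with $m\le\lambda$, store the compacted trie of all factors of length $\lambda$, with hashed children. Its edges correspond to the branches of length at most $\lambda$. By Lemma~\ref{lem:count} there are at most $\chi$ branches of each length, so the trie has at most $\chi\lambda$ edges. Its labels are pointers into the windows $S[p-\lambda..p+\lambda]$, $p\in\Gamma$, which we store explicitly. A descent decides the question in $\cO(m)$ time.

For $m>\lambda$, run the search of Lemma~\ref{lem:search}, and reject if it fails or exceeds its time bound. Otherwise it proposes a position for $P$. Accept if the $m$ positions starting there lie in $T$ and spell $P$. By Fact~\ref{fact:kp}, this check takes $\cO(m+\lambda)=\cO(m)$ time and $\cO(\chi\lambda)$ words. If $P$ occurs, the proposed position is correct, and otherwise no position passes the check.
\end{proof}

\paragraph{Main Result.} Combining these parts gives the following.

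\begin{theorem}\label{thm:cpm}
\CPM{} can be solved in $\cO(m+\ctx)$ time by an index of $\cO(\min\{\bar e,\chi\log(n/\chi)\})$ words, and hence of $\cO(r\log(n/r))$ words. For every $k$, the first $k$ contexts are reported within $\cO(m+k+\log n)$ time.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lem:member} and~\ref{lem:search}, and run the baseline recursion using Theorem~\ref{thm:graph}. The space bound follows from Theorem~\ref{thm:graph} and Lemmas~\ref{lem:lists} and~\ref{lem:member}.

For the second claim, let the recursion visit light edges before the heavy edge. Consider the part of the recursion tree explored when the $k$th context is reported. It has $k$ leaves. A node with exactly one explored child lies on the current root-to-leaf path, and the edge to that child is light, since every node has a light edge on each side. Light edges lower the level, so there are at most $\log N$ such nodes. The explored part therefore has at most $2k+\log N$ nodes.
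\end{proof}

\section{Indexes for the ZigZag Trie and the Suffix Tree}\label{sec:trees}

\paragraph{Definitions.} For a \emph{center} $i\in[1,n]$, read $S[i]\,S[i+1]\,S[i-1]\,S[i+2]\,S[i-2]\cdots$ up to and including the first $\$$. The compacted trie of these $n$ strings is $\ZZT(T)$~\cite{ZZT}. The \emph{locus} of $P$ is the node whose leaves are the centers $p+\lceil m/2\rceil-1$, where $p$ ranges over the starting positions of $P$.

\paragraph{Querying the ZigZag Trie.} We represent an internal node other than the root by a triple $(V,x,y)$. Here $V$ is a maximal repeat with one distinguished letter, which has $x$ letters before it and $y$ letters after it. The invariant is that the leaves below the node are the positions of this letter in the $f(V)$ occurrences of $V$.

The letter at distance $j$ to the right of a center is read at step $2j$, and the letter at distance $j$ to the left at step $2j+1$. The occurrences of $V$ agree inside $V$ and disagree immediately outside it, on both sides. So the string depth of the node is $\min\{2y+1,\,2x+2\}$. If $y\le x$, the next letter read is the one following $V$, and the children of the node correspond to the right edges of $V$. Otherwise they correspond to its left edges.

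A terminal edge gives a leaf and its center. Any other edge gives the triple formed by its target and the updated values of $x$ and $y$, which preserves the invariant. The children of the root come from the right edges of $\varepsilon$ with letters other than $\$$. For the locus of $P$, apply Lemmas~\ref{lem:member} and~\ref{lem:search} and distinguish the letter $P[\lceil m/2\rceil]$ in $\cl(P)$.

\paragraph{Querying the Suffix Tree.} We represent an internal node $W$ by $|W|$ and its right piece. Its heavy child is $\nx(W)$, which Lemma~\ref{lem:unif} provides. Its light children correspond to the bundles in $I(W)$ with $x\le|W|$. A terminal bundle gives a leaf. For any other bundle, the child has length $|W|$ plus the stored advance, and its closure is the stored target. By Lemma~\ref{lem:stay}, the child lies in the right piece of that target.

The suffix link of $W$ has length $|W|-1$. It lies in the same piece unless $W$ is first in its piece, and for that case we store one more pointer per piece.

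\paragraph{Main Result.} This establishes the following.

\begin{theorem}\label{thm:trees}
The ZigZag Trie and the suffix tree of $T$ can be represented in $\cO(\min\{\bar e,\chi\log(n/\chi)\})$ words. In both trees, the string depth of an internal node is returned in $\cO(1)$ time, and its children are listed, in some order and with their first letters, with $\cO(1)$ delay. In the ZigZag Trie, the number of leaves below a node takes $\cO(1)$ time and the locus of a pattern takes $\cO(m)$ time. In the suffix tree, the suffix link of an internal node takes $\cO(1)$ time.
\end{theorem}

\section{Related Work}\label{sec:rel}

Table~\ref{tab} lists the closest results on reporting contexts. Navarro~\cite{Nav} also gives an $\cO(\bar r)$-word index, whose time per context grows linearly with $q$. Navarro and Olivares~\cite{NO} additionally enumerate contexts with $\cO(\log\log q)$ delay after $\cO(m)$ time, in $\cO(\bar e)$ words. Both results are incomparable with ours. Counting contexts was studied in~\cite{CPC}, and four further contextual queries in~\cite{ZZT}, in linear or near-linear space.

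Gagie et al.~\cite{GNP} represent the suffix tree in $\cO(r\log(n/r))$ words. They support more operations than Theorem~\ref{thm:trees}, most of them in $\cO(\log(n/r))$ time. Tsuruzono et al.~\cite{TAI} use that structure to generate the one-sided CDAWG in $\cO(\log n\log(n/r))$ time per edge. Belazzougui and Cunial~\cite{BC19} give a bidirectional index of $\cO(\bar e)$ words with $\cO(\log\log n)$-time operations, including contraction, which we do not support. Suffixient sets~\cite{Dep} and suffix tree path decompositions~\cite{STPD} yield $\cO(r)$-word search structures on top of a random-access oracle for the text.

Several ingredients of our proofs are borrowed. Defining heavy edges by rounded logarithms of counts follows the symmetric centroid decomposition of Ganardi et al.~\cite{GJL}. The balancing step is that of the move structure~\cite{NT}, a relative of fractional cascading~\cite{CG}. Searching blindly and verifying afterwards is used for CDAWGs in~\cite{BC17}, and the reporting recursion is from~\cite{NO}. To our knowledge, the new parts are the decomposition of the SCDAWG into tracks and bundles, the bounds on their numbers, and the use of left-special cuts to maintain both coordinates of a node in constant time.

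\section{Conclusion}\label{sec:con}

The SCDAWG can be traversed in constant time per edge from $\cO(r\log(n/r))$ words, however large it is. This gives optimal-time contextual pattern matching, and a navigable ZigZag Trie, in that space. We do not know whether $\cO(r)$ words suffice for optimal time. We have also not treated dynamic texts, or compressed versions of the four specialized indexes of~\cite{ZZT}.

\begin{thebibliography}{99}\small
\bibitem{Abe} P.~Abedin, O.~Chubet, D.~Gibney, S.~V. Thankachan. Contextual pattern matching in less space. DCC 2023.
\bibitem{STPD} R.~Becker, D.~Cenzato, T.~Gagie, S.-H. Kim, R.~Groot Koerkamp, G.~Manzini, N.~Prezza. Compressing suffix trees by path decompositions. Preprint, 2025.
\bibitem{BC17} D.~Belazzougui, F.~Cunial. Fast label extraction in the CDAWG. SPIRE 2017; arXiv:1707.08197, Theorem~1.
\bibitem{BC19} D.~Belazzougui, F.~Cunial. Fully-functional bidirectional Burrows--Wheeler indexes and infinite-order de Bruijn graphs. CPM 2019.
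\bibitem{BN} D.~Belazzougui, G.~Navarro. Optimal lower and upper bounds for representing sequences. ACM Trans. Algorithms 11(4), 2015.
\bibitem{BF} M.~A. Bender, M.~Farach-Colton. The LCA problem revisited. LATIN 2000.
\bibitem{Blu} A.~Blumer, J.~Blumer, D.~Haussler, R.~McConnell, A.~Ehrenfeucht. Complete inverted files for efficient text retrieval and analysis. J. ACM 34(3), 1987.
\bibitem{CG} B.~Chazelle, L.~J. Guibas. Fractional cascading: I. A data structuring technique. Algorithmica 1, 1986.
\bibitem{Dep} L.~Depuydt, T.~Gagie, B.~Langmead, G.~Manzini, N.~Prezza. Suffixient sets. arXiv:2312.01359, 2023.
\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. J. ACM 31(3), 1984.
\bibitem{FW} M.~L. Fredman, D.~E. Willard. Surpassing the information theoretic bound with fusion trees. J. Comput. Syst. Sci. 47(3), 1993.
\bibitem{FNRU} H.~Fujimaru, G.~Navarro, G.~Romana, C.~Urbina. Smallest suffixient sets: Effectiveness, resilience, and calculation. arXiv:2506.05638.
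\bibitem{GNP} T.~Gagie, G.~Navarro, N.~Prezza. Fully functional suffix trees and optimal text searching in BWT-runs bounded space. J. ACM 67(1), 2020.
\bibitem{GJL} M.~Ganardi, A.~Je\.z, M.~Lohrey. Balancing straight-line programs. J. ACM 68(4), 2021.
\bibitem{KK} D.~Kempa, T.~Kociumaka. Resolution of the Burrows--Wheeler transform conjecture. FOCS 2020.
\bibitem{KP} D.~Kempa, N.~Prezza. At the roots of dictionary compression: String attractors. STOC 2018.
\bibitem{CPC} L.~Li, D.~Gibney, S.~V. Thankachan, S.~P. Pissis, G.~Loukides. Contextual pattern mining and counting. arXiv:2506.17613, 2025.
\bibitem{ZZT} L.~Li, D.~Gibney, S.~V. Thankachan, R.~Shah, G.~Loukides, S.~P. Pissis. ZigZag Trie: A novel index for contextual queries. arXiv:2609.19914, 2026.
\bibitem{Mut} S.~Muthukrishnan. Efficient algorithms for document retrieval problems. SODA 2002.
\bibitem{Nav} G.~Navarro. Contextual pattern matching. SPIRE 2020; corrected version arXiv:2010.07076.
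\bibitem{NO} G.~Navarro, F.~Olivares. Optimal-time contextual pattern matching in compressed space. arXiv:2606.31030, 2026.
\bibitem{NT} T.~Nishimoto, Y.~Tabei. Optimal-time queries on BWT-runs compressed indexes. ICALP 2021.
\bibitem{TAI} Y.~Tsuruzono, H.~Arimura, S.~Inenaga. Output-sensitive construction of CDAWGs from BWT-runs. arXiv:2607.01636, 2026.
\end{thebibliography}

\end{document}
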